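\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tor}{\mathcal{T}^3}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\newcommand{\DD}{D^d_t}
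\newcommand{\DS}{\mathbb{D}^s_t}
\newcommand{\intT}[1]{\int_{\tor} #1 \dx}

\title{The relative energy inequality for stochastically forced\\
compressible fluids: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the relative energy inequality of Breit, Feireisl and
Hofmanov\'a for the stochastic compressible Navier--Stokes system. The known
argument depends on a generalized It\^o formula, obtained by mollifying the weak
solution. We replace it by a telescoping sum. Once the stochastic integral is
subtracted from the momentum, the system is a pathwise conservation law, and it
may be tested with a future value of the comparison process. We also derive the
integrability of the remainder from the stated hypotheses and correct a
misprinted sign.
\end{abstract}

\section{Introduction}

Weak solutions of the equations of fluid mechanics are usually too rough for the
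difference of two of them to be estimated directly. The \emph{relative
entropy/energy} method of Dafermos \cite{Daf} gets around this obstacle when one
of the two objects under comparison is smooth. For the compressible
Navier--Stokes system it was developed by Germain \cite{Ger}, Feireisl,
Novotn\'y and Sun \cite{FNS}, and Feireisl, Jin and Novotn\'y \cite{FJN}.

Breit, Feireisl and Hofmanov\'a \cite{BFH} carried the method over to the
stochastic system
\begin{align}
\dd\vr+\Div(\vr\vu)\dt&=0,\label{eq1}\\
\dd(\vr\vu)+\big[\Div(\vr\vu\otimes\vu)+\Grad p(\vr)\big]\dt
&=\Div\bS(\Grad\vu)\dt+\sum_{k\ge1}\vG_k(\vr,\vr\vu)\,\dd W_k,\label{eq2}\\
\bS(\Grad\vu)&=\mu\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\Big)
+\eta\,\Div\vu\,\mathbb I,\label{eq3}
\end{align}
on the flat torus $\tor$. Here $\mu>0$, $\eta\ge0$, and $W=\sum_k e_kW_k$ is a
cylindrical Wiener process on a Hilbert space $\mathfrak U$ with orthonormal
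basis $\{e_k\}$. Put
\[
H(\vr)=\vr\int_1^\vr\frac{p(z)}{z^2}\,\dd z,\qquad
E=\intT{\Big[\frac12\vr|\vu|^2+H(\vr)\Big]}.
\]
The solutions in question satisfy, with some martingale $M_E$ and for all
$\psi\ge0$ with $\psi(T)=0$, the \emph{energy inequality}
\begin{equation}\label{EI}
\begin{split}
-\int_0^T\partial_t\psi\,E\dt&+\int_0^T\psi\intT{\bS(\Grad\vu):\Grad\vu}\dt\\
&\le\psi(0)E(0)+\int_0^T\psi\,\dd M_E
+\frac12\int_0^T\psi\sum_{k\ge1}\intT{\frac{|\vG_k(\vr,\vr\vu)|^2}{\vr}}\dt.
\end{split}
\end{equation}
They are compared with a pair of It\^o processes
\begin{equation}\label{difer}
\dd r=\DD r\dt+\DS r\,\dd W,\qquad \dd\vU=\DD\vU\dt+\DS\vU\,\dd W,
\end{equation}
by means of the \emph{relative energy}
\[
\mathcal E=\mathcal E(\vr,\vu\,|\,r,\vU)
=\intT{\Big[\frac12\vr|\vu-\vU|^2+H(\vr)-H'(r)(\vr-r)-H(r)\Big]}.
\]
The main result of \cite{BFH} is the \emph{relative energy inequality}
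\begin{equation}\label{REI}
\begin{split}
-\int_0^T\partial_t\psi\,\mathcal E\dt
&+\int_0^T\psi\intT{\big(\bS(\Grad\vu)-\bS(\Grad\vU)\big):(\Grad\vu-\Grad\vU)}\dt\\
&\le\psi(0)\mathcal E(0)+\int_0^T\psi\,\dd M_{RE}+\int_0^T\psi\,\mathcal R\dt,
\end{split}
\end{equation}
where $M_{RE}$ is a square integrable martingale and
\begin{equation}\label{rem}
\begin{split}
\mathcal R={}&\intT{\bS(\Grad\vU):(\Grad\vU-\Grad\vu)}
+\intT{\vr\big(\DD\vU+\vu\cdot\Grad\vU\big)\cdot(\vU-\vu)}\\
&+\intT{\big[(r-\vr)H''(r)\DD r+\Grad H'(r)\cdot(r\vU-\vr\vu)\big]}
-\intT{\Div\vU\,\big(p(\vr)-p(r)\big)}\\
&+\frac12\sum_{k\ge1}\intT{\vr\Big|\frac{\vG_k(\vr,\vr\vu)}{\vr}-\DS\vU(e_k)\Big|^2}\\
&+\frac12\sum_{k\ge1}\intT{\big(p''(r)-\vr H'''(r)\big)|\DS r(e_k)|^2}.
\end{split}
\end{equation}
(For the sign in front of $H'''$ see Remark \ref{sign}.) It leads to
weak--strong uniqueness and to singular limits, see \cite{BFH,BM}.

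The proof in \cite{BFH} rests on a generalized It\^o formula for
$\intT{s\,Q(r)}$, where $s$ is a distribution-valued process, see
\cite[Lemma 3.1]{BFH} and \cite[Theorem A.4.1]{book}. One mollifies $s$, applies
It\^o's chain and product rules at each point $x$, integrates over the torus, and
removes the mollifier from both the Lebesgue and the stochastic integrals. The
formula is then applied to each of the four terms of $\mathcal E-E$. The versions
for measure-valued solutions in \cite{CK,HKS} also rely on such a formula.

Our aim is to prove the same theorem without it. The argument has three parts.
\begin{itemize}
\item We subtract the stochastic integral from the momentum. The resulting state
$y$ solves a conservation law $\partial_ty+\Div\bF=0$ for each fixed $\omega$.
\item Apart from two terms covered by the textbook It\^o formula, $E-\mathcal E$
is the single pairing $\langle y,\xi\rangle$, where
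$\xi=[H'(r)-\frac12|\vU|^2,\vU]$.
\item For $s<t$ we write
\begin{equation}\label{leib}
\langle y(t),\xi(t)\rangle-\langle y(s),\xi(s)\rangle
=\langle y(t)-y(s),\xi(t)\rangle+\langle y(s),\xi(t)-\xi(s)\rangle.
\end{equation}
The first term is given by the conservation law, which holds pathwise and
therefore accepts the anticipating test function $\xi(t)$. In the second term
$y(s)$ is known at time $s$, so only the drift of $\xi$ survives conditioning.
Summing over a partition identifies the drift of $\langle y,\xi\rangle$.
\end{itemize}
Thus the solution is never regularized, and It\^o's formula is never applied to
$\vr$ or $\vr\vu$. The limit in the partition is taken in Lebesgue integrals
only.

The individual devices are known. Subtraction of the noise goes back to
Bensoussan and Temam \cite{BT}, and was used for compressible fluids by Feireisl,
Maslowski and Novotn\'y \cite{FMN}. The components of $\xi$ are the test
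functions of \cite{FJN}, that is, the entropy variables of the system, cf.\
\cite{EL}. Summation over partitions is the classical route to It\^o type
formulas, as in Krylov and Rozovskii \cite{KR}. Gess, Sauerbrey and Wu
\cite[Lemma 3.3]{GSW} also start from the increments of a relative energy, for an
incompressible fluid, and Smith \cite[Lemma 7.6]{Smi} uses averaged product rules
in the existence theory. The pressure bound in Lemma \ref{int} is a simple case
of the standard pressure estimate, see Lions \cite{Lio}.

\section{Mathematical framework and main result}

The hypotheses are those of \cite{BFH}. The pressure
$p\in C^1[0,\infty)\cap C^3(0,\infty)$ satisfies
\begin{equation}\label{press}
p(0)=0,\qquad p'>0\ \text{on }(0,\infty),\qquad
\lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}=p_\infty>0,\qquad\gamma>\frac32.
\end{equation}
In particular $0\le p(\vr)\le c(1+\vr^\gamma)$, and
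\begin{equation}\label{Hp}
rH'(r)-H(r)=p(r),\qquad rH''(r)=p'(r).
\end{equation}
The coefficients $\vG_k=\vG_k(x,\vr,\vm)$ are of class $C^1$, with
\begin{equation}\label{noise}
\vG_k(x,0,0)=0,\qquad|\partial_\vr\vG_k|+|\nabla_{\vm}\vG_k|\le\alpha_k,\qquad
\sum_{k\ge1}\alpha_k<\infty.
\end{equation}
We abbreviate $\vG_k=\vG_k(\cdot,\vr,\vr\vu)$. This function vanishes where
$\vr=0$, and there all quotients by $\vr$ are read as zero. The norms of
$L^a(\tor)$ and $W^{j,a}(\tor)$ are written $\|\cdot\|_a$ and $\|\cdot\|_{j,a}$,
and $\langle\cdot,\cdot\rangle$ is the duality extending the $L^2$ product.

\subsection{Weak martingale solutions}

\begin{Definition}
A \emph{weak martingale solution} of \eqref{eq1}--\eqref{eq3} consists of a
stochastic basis $(\Omega,\mathfrak F,\{\mathfrak F_t\},\mathbb P)$ satisfying
the usual conditions, an $\{\mathfrak F_t\}$-cylindrical Wiener process $W$, and
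progressively measurable processes $\vr\ge0$, $\vu$, $\vm$ such that:
\begin{itemize}
\item $\vm=\vr\vu$ a.e., and the paths of $\vr$ and $\vm$ are continuous in the
sense of distributions;
\item all moments of the following random variable are finite:
\begin{equation}\label{solb}
\sup_{t\in[0,T]}\|\vr\|_\gamma+\sup_{t\in[0,T]}\|\vm\|_{\frac{2\gamma}{\gamma+1}}
+\int_0^T\|\vu\|_{1,2}^2\dt;
\end{equation}
\item for all $\varphi\in C^\infty(\tor)$ and $\phi\in C^\infty(\tor;\R^3)$,
\begin{align*}
\dd\langle\vr,\varphi\rangle&=\langle\vm,\Grad\varphi\rangle\dt,\\
\dd\langle\vm,\phi\rangle
&=\big\langle\vr\vu\otimes\vu-\bS(\Grad\vu)+p(\vr)\mathbb I,\Grad\phi\big\rangle\dt
+\sum_{k\ge1}\langle\vG_k,\phi\rangle\,\dd W_k.
\end{align*}
\end{itemize}
\end{Definition}

\subsection{Energy inequality}

We use deterministic test functions
\begin{equation}\label{testf}
\psi\in W^{1,1}(0,T),\qquad\psi\ge0,\qquad\psi(T)=0.
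\end{equation}
For a martingale $M$ we have
$\int_0^T\psi\,\dd M=-\psi(0)M(0)-\int_0^T\partial_t\psi\,M\dt$. At $t=0$ the
velocity in $E$ and $\mathcal E$ is understood as $\vm(0)/\vr(0)$.

\begin{Definition}
A weak martingale solution is \emph{dissipative} if $E(0)<\infty$ a.s.\ and there
is a real square integrable martingale $M_E$ such that \eqref{EI} holds a.s.\ for
every $\psi$ in \eqref{testf}.
\end{Definition}

Admitting only smooth $\psi$ gives the same notion: nonincreasing $\psi$ show
that $E\in L^\infty(0,T)$ a.s., and \eqref{EI} extends by density. The existence
of dissipative solutions, see \cite{BH} and \cite[Proposition 2.4]{BFH}, is a
separate question and plays no role below.

\subsection{Relative energy inequality}

\begin{Theorem}\label{main}
Assume \eqref{press} and \eqref{noise}, and consider a dissipative martingale
solution of \eqref{eq1}--\eqref{eq3} on $[0,T]$. Let $\zeta=[r,\vU]$ be an
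adapted process satisfying \eqref{difer} with progressively measurable
coefficients. Suppose that $0<\underline r\le r\le\overline r$ a.s.\ for some
constants $\underline r,\overline r$, that
$\DS\zeta\in L^2(\Omega\times(0,T);L_2(\mathfrak U;L^2(\tor)))$, and that for
every $1\le q<\infty$
\begin{equation}\label{testb}
\zeta\in C([0,T];W^{1,q}(\tor))\ \text{a.s.},\qquad
\E\Big[\sup_{t\in[0,T]}\|\zeta\|_{1,q}^{2q}\Big]
+\E\Big[\int_0^T\|\DD\zeta\|_{1,q}^q\dt\Big]<\infty.
\end{equation}
Then \eqref{REI}, \eqref{rem} hold a.s.\ for every $\psi$ in \eqref{testf}, with
a square integrable martingale $M_{RE}=M_E+Z$. The martingale $Z$ is continuous,
and all moments of $\sup_{[0,T]}|Z|$ are finite. For a given solution they are
bounded in terms of $\underline r$, $\overline r$ and the norms in \eqref{testb}.
\end{Theorem}

\begin{Remark}
This is \cite[Theorem 2.6]{BFH}. We have left out the conditions on the initial
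law and on the sums $\sum_k|\DS\zeta(e_k)|^q$, which are not needed. In
\cite{BFH} the integral defining $H$ starts at $0$. When that integral converges,
$H$ changes by a multiple of $\vr$. This affects neither $\mathcal E$ nor
$\mathcal R$ nor, by conservation of mass, \eqref{EI}. The proof below also works
in dimensions one and two.
\end{Remark}

\begin{Remark}\label{sign}
In the arXiv version of \cite{BFH} the term $\vr H'''(r)$ in \eqref{rem} carries
a plus sign. This is a misprint: the computation in \cite[Section 3.2]{BFH} also
yields a minus, because $\intT{\vr H'(r)}$ enters $\mathcal E$ negatively. The
two versions agree if $\DS r=0$, as in both applications in \cite{BFH}, and ours
implies the printed one if $H'''\ge0$.

In general the printed version fails. Take $p(\vr)=\vr^\gamma$ with
$\frac32<\gamma<2$, and $\vG_k=0$, $\vr=1$, $\vu=\vU=0$, $r=2+\sin W_1$,
$\psi=T-t$. By the scalar It\^o formula, \eqref{REI} is an equality in
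expectation. Reversing the sign adds
$\int_0^T\psi\intT{H'''(r)\cos^2W_1}\dt$ to its right-hand side, and this is
negative since $H'''(r)=\gamma(\gamma-2)r^{\gamma-3}$.
\end{Remark}

\section{Relative energy inequality}

\subsection{Preliminaries}

We write $\Xi$ for a nonnegative random variable, changing from line to line,
all of whose moments are bounded in terms of $T$, the coefficients of the system,
$\underline r$, $\overline r$, the moments of \eqref{solb} and the norms in
\eqref{testb}. Sums and products of such variables are of the same kind.

We say that a continuous adapted process $X$ in a separable Banach space $B$
\emph{has drift} $b$ if $b$ is progressively measurable,
\[
\sup_{[0,T]}\|X\|_B+\int_0^T\|b\|_B\dt\le\Xi,\qquad\text{and}\qquad
X-\int_0^{\,\cdot}b\dt\ \text{ is a $B$-valued martingale}.
\]
It is enough to check the last property on a dense set of functionals in $B^*$.

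Besides Doob's $L^q$ inequality and the Calder\'on--Zygmund estimate
$\|\Grad\Delta^{-1}f\|_{1,q}\le c\|f\|_q$ (for $1<q<\infty$ and $f$ of mean
zero), we use two standard facts. Both concern a process
$\dd X=a\dt+\sum_kg_k\,\dd W_k$ in a separable Hilbert space, with
$\int_0^T(\|a\|+\sum_k\|g_k\|^2)\dt<\infty$ a.s.
\begin{itemize}
\item \emph{It\^o's formula} \cite[Chapter 4]{DZ}. If a real function $\Phi$ and
its first two derivatives are uniformly continuous on bounded sets, then
\[
\Phi(X)-\int_0^{\,\cdot}\Big[\Phi'(X)a+\frac12\sum_k\Phi''(X)(g_k,g_k)\Big]\dt
\]
is a continuous local martingale. It is thus a martingale if its supremum is
integrable.
\item \emph{The Burkholder--Davis--Gundy (BDG) inequality} \cite{MR}. If $a=0$
and $X(0)=0$, then for $n\ge1$ the quantities $\E\big[\sup_{[0,T]}\|X\|^{2n}\big]$
and $\E\big[(\int_0^T\sum_k\|g_k\|^2\dt)^n\big]$ are comparable, with constants
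depending only on $n$.
\end{itemize}

Since $\gamma>\frac32$, we have $\gamma>\frac{2\gamma}{\gamma+1}>\frac65$.
Moreover $W^{1,2}\hookrightarrow L^6$ and $L^{6/5}\hookrightarrow W^{-1,2}$.
Hence \eqref{noise} gives $\int_0^T\sum_k\|\vG_k\|_{6/5}^2\dt\le\Xi$. By the BDG
inequality,
\[
\vM=\sum_{k\ge1}\int_0^{\,\cdot}\vG_k\,\dd W_k
\]
is a continuous martingale in $W^{-1,2}$ with $\sup_{[0,T]}\|\vM\|_{-1,2}\le\Xi$.
We set $V=H'(r)-\frac12|\vU|^2$ and
\[
y=[\vr,\ \vm-\vM],\qquad
\bF=\big[\vm,\ \vr\vu\otimes\vu-\bS(\Grad\vu)+p(\vr)\mathbb I\big],\qquad
\xi=[V,\ \vU].
\]
Let $\mathcal X=L^3\times W^{1,2}$. The process $y$ is adapted and weakly
continuous in $\mathcal X^*=L^{3/2}\times W^{-1,2}$, and
$\sup_{[0,T]}\|y\|_{\mathcal X^*}\le\Xi$. Using the weak formulation for a
countable dense set of test functions, we see that outside a single null set
\begin{equation}\label{law}
y(t)-y(s)=-\Div\int_s^t\bF\dtau\quad\text{in }\mathcal D'(\tor),
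\qquad\text{for all }0\le s\le t\le T.
\end{equation}
Expanding the square in $\mathcal E$ and using \eqref{Hp}, we get
\begin{equation}\label{split}
\mathcal E=E+Y,\qquad Y=\intT{p(r)}-\langle\vM,\vU\rangle-\langle y,\xi\rangle.
\end{equation}
Finally, we fix $\kappa\ge6$ with $\frac1\gamma+\frac13+\frac1\kappa\le1$ and let
$\kappa'$ be the conjugate exponent. Then
$W^{1,\kappa}\hookrightarrow C(\tor)$, so the chain rule shows that $\xi$ is
continuous in $W^{1,\kappa}$, with $\sup_{[0,T]}\|\xi\|_{1,\kappa}\le\Xi$.

\subsection{Integrability of the remainder}

It is not evident that $\int_0^T\psi\,\mathcal R\dt$ makes sense. The pressure is
only known to be integrable in $x$, while $\Div\vU$ may be unbounded. Likewise,
$\vr$ multiplies $\sum_k|\DS\zeta(e_k)|^2$, which is only assumed to be
integrable. The next lemma settles both points. In \cite{BFH}, stronger
properties (a pressure in $L^1(0,T;L^a)$ with $a>1$, and Sobolev regularity of
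$\DS\zeta$) enter as hypotheses of the generalized It\^o formula. If these are
granted, the lemma can be skipped.

\begin{Lemma}\label{int}
There is a function $w=w(\omega,x)$ such that a.s.\ $|\Grad\xi(t)|\le w$ a.e.\ in
$\tor$ for every $t\in[0,T]$, and
\[
\text{\rm(i)}\ \int_0^T\sum_{k\ge1}\|\DS\zeta(e_k)\|_{1,2}^2\dt\le\Xi,\qquad
\text{\rm(ii)}\ \|w\|_\kappa\le\Xi,\qquad
\text{\rm(iii)}\ \Big\|\int_0^T|\bF|\dt\Big\|_{\kappa'}\le\Xi.
\]
\end{Lemma}

\begin{proof}
The martingale
$N=\int_0^{\,\cdot}\DS\zeta\,\dd W=\zeta-\zeta(0)-\int_0^{\,\cdot}\DD\zeta\dt$
satisfies $\sup_{[0,T]}\|N\|_{1,q}\le\Xi$ for each $q<\infty$, by \eqref{testb}.

(i) Apply the BDG inequality in $W^{1,2}$ to the projection of $N$ onto the
Fourier modes of order at most $j$. The projection does not increase the norm, so
(i) follows by monotone convergence as $j\to\infty$.

(ii) Let $J\subset[0,T]$ be countable and dense, with $T\in J$. The process
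$\Grad N$ is an $\R^{4\times3}$-valued martingale on $\Omega\times\tor$ for the
filtration $\mathfrak F_t\otimes\mathcal B(\tor)$. Doob's inequality on this
space gives, for all $\kappa\le q<\infty$,
\[
\E\Big[\big\|\sup_{t\in J}|\Grad N(t)|\,\big\|_q^q\Big]
\le c(q)\,\E\big[\|\Grad N(T)\|_q^q\big].
\]
Put $w=\sup_{t\in J}|\Grad\xi(t)|$. By the chain rule,
\[
w\le c\Big(1+\sup_{[0,T]}\|\vU\|_\infty\Big)
\Big(|\Grad\zeta(0)|+\int_0^T|\Grad\DD\zeta|\dt+\sup_{t\in J}|\Grad N(t)|\Big),
\]
whence (ii). The bound $|\Grad\xi(t)|\le w$ passes from $J$ to $[0,T]$ by
continuity in $L^\kappa$.

(iii) Since $\kappa'\le\frac65$ and
$\|\vr\vu\otimes\vu\|_{\kappa'}\le c\|\vr\|_\gamma\|\vu\|_6^2$, all terms of
$\bF$ except the pressure are bounded by $\Xi$ in $L^1(0,T;L^{\kappa'})$. Let
$P=\int_0^Tp(\vr)\dt$. Then $\|P\|_1\le\Xi$, and \eqref{law} gives
\[
\Grad P=\vm(0)-\vm(T)+\vM(T)
-\Div\int_0^T\big(\vr\vu\otimes\vu-\bS(\Grad\vu)\big)\dt.
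\]
Thus $|\langle P,\Div\phi\rangle|\le\Xi\|\phi\|_{1,\kappa}$ for smooth $\phi$.
Choose $\phi=\Grad\Delta^{-1}(f-\overline f)$, where $f$ is smooth with mean
$\overline f$. We obtain $|\langle P,f\rangle|\le\Xi\|f\|_\kappa$, that is,
$\|P\|_{\kappa'}\le\Xi$. As $p\ge0$, this proves (iii).
\end{proof}

By (ii) and (iii), $\int_0^T\intT{|\bF|\,w}\dt\le\Xi$. By (i), $\zeta$ is an
It\^o process in the Hilbert space $W^{1,2}$, and
$\sum_k|\DS\zeta(e_k)|^2$ is bounded by $\Xi$ in $L^1(0,T;L^3)$. Also
$\sum_k|\vG_k|^2/\vr\le c\,\vr(1+|\vu|^2)$. Consequently every term of
\eqref{rem} is absolutely integrable in space and time.

\subsection{Relative energy inequality -- proof of Theorem \ref{main}}

The following observation takes the place of the generalized It\^o formula.

\begin{Lemma}\label{prod}
If $\xi$ has drift $b$ in $\mathcal X$, then $\langle y,\xi\rangle$ has drift
$\intT{\bF:\Grad\xi}+\langle y,b\rangle$.
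\end{Lemma}

\begin{proof}
Write $\E_s=\E[\,\cdot\,|\mathfrak F_s]$ and let $s<t$. For fixed $\omega$, both
sides of \eqref{law} are continuous functionals on $W^{1,\kappa}$, by Lemma
\ref{int}(iii). We may therefore test with $\xi(t)$:
\[
\langle y(t)-y(s),\xi(t)\rangle=\int_s^t\intT{\bF(\tau):\Grad\xi(t)}\dtau.
\]
Since $y(s)$ is $\mathfrak F_s$-measurable and $\xi$ has drift $b$,
\[
\E_s\langle y(s),\xi(t)-\xi(s)\rangle=\E_s\int_s^t\langle y(s),b(\tau)\rangle\dtau.
\]
Insert these two identities in \eqref{leib} on each interval of a partition of
$[s,t]$, apply $\E_s$, and add. If $\tau^-$ and $\tau^+$ denote the left and
right endpoints of the interval containing $\tau$, the result is
\[
\E_s\Big[\langle y(t),\xi(t)\rangle-\langle y(s),\xi(s)\rangle\Big]
=\E_s\int_s^t\Big[\intT{\bF(\tau):\Grad\xi(\tau^+)}
+\langle y(\tau^-),b(\tau)\rangle\Big]\dtau.
\]
Let the mesh tend to zero. As $\Grad\xi$ is continuous in $L^\kappa$, the
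function $\bF(\tau):\Grad\xi(\tau^+)$ tends to $\bF(\tau):\Grad\xi(\tau)$ in
measure on $\Omega\times(s,t)\times\tor$, and it is dominated by $|\bF|\,w$. As
$y$ is weakly continuous, $\langle y(\tau^-),b(\tau)\rangle$ tends to
$\langle y(\tau),b(\tau)\rangle$, and it is dominated by
$\Xi\|b(\tau)\|_{\mathcal X}$. By dominated convergence we may replace $\tau^\pm$
by $\tau$, which is the required martingale property. The same majorants bound
the drift. Finally, $\langle y,\xi\rangle$ is bounded by $\Xi$, and it is
continuous because $y$ is weakly and $\xi$ strongly continuous.
\end{proof}

It remains to compute the drift of $Y$ in \eqref{split}.

\medskip\noindent\textbf{Step 1:}
The functions $H'$ and $p$ are of class $C^3$ on $(0,\infty)$, and only their
values on $[\underline r,\overline r]$ matter. Hence $V$ and $p(r)$ are of the
form $f(\zeta)$, where $f\in C^3(\R^4)$ has bounded second and third derivatives.
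For $\varphi\in L^\infty$, the functional $\zeta\mapsto\intT{\varphi f(\zeta)}$
on $W^{1,2}\hookrightarrow L^3$ has a Lipschitz second derivative. By It\^o's
formula and Lemma \ref{int}(i), $V$ and $p(r)$ therefore have the following
drifts in $L^3$:
\begin{align*}
\DD V&=H''(r)\DD r-\vU\cdot\DD\vU
+\frac12\sum_{k\ge1}\big(H'''(r)|\DS r(e_k)|^2-|\DS\vU(e_k)|^2\big),\\
\DD p(r)&=p'(r)\DD r+\frac12\sum_{k\ge1}p''(r)|\DS r(e_k)|^2.
\end{align*}
So Lemma \ref{prod} applies with $b=[\DD V,\DD\vU]$. It\^o's formula for the
duality form on $W^{-1,2}\times W^{1,2}$ shows that $\langle\vM,\vU\rangle$ has
drift $\langle\vM,\DD\vU\rangle+\sum_k\langle\vG_k,\DS\vU(e_k)\rangle$. When we
add up the three terms of $Y$, the contributions $\langle\vM,\DD\vU\rangle$
cancel. We find that $Y$ has drift
\[
\mathcal A=\intT{\Big[\DD p(r)-\vr\DD V-\vr\vu\cdot\DD\vU-\bF:\Grad\xi
-\sum_{k\ge1}\vG_k\cdot\DS\vU(e_k)\Big]}.
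\]

\medskip\noindent\textbf{Step 2:}
By \eqref{Hp} and the definitions of $\bF$ and $\xi$,
\begin{align*}
\DD p(r)-\vr\DD V-\vr\vu\cdot\DD\vU
={}&(r-\vr)H''(r)\DD r+\vr\DD\vU\cdot(\vU-\vu)\\
&+\frac12\sum_{k\ge1}\Big[\big(p''(r)-\vr H'''(r)\big)|\DS r(e_k)|^2
+\vr|\DS\vU(e_k)|^2\Big],\\
-\bF:\Grad\xi={}&\vr(\vu\cdot\Grad\vU)\cdot(\vU-\vu)-\vr\vu\cdot\Grad H'(r)\\
&-p(\vr)\Div\vU+\bS(\Grad\vu):\Grad\vU.
\end{align*}
We add $0=\intT{\Div(p(r)\vU)}=\intT{[r\vU\cdot\Grad H'(r)+p(r)\Div\vU]}$ and
complete the square in the noise terms. Comparison with \eqref{rem} gives
\begin{equation}\label{alg}
\begin{split}
\mathcal A+\frac12\sum_{k\ge1}\intT{\frac{|\vG_k|^2}{\vr}}
&-\intT{\bS(\Grad\vu):\Grad\vu}\\
&=\mathcal R-\intT{\big(\bS(\Grad\vu)-\bS(\Grad\vU)\big):(\Grad\vu-\Grad\vU)}.
\end{split}
\end{equation}

\medskip\noindent\textbf{Step 3:}
By Step 1, $Z=Y-Y(0)-\int_0^{\,\cdot}\mathcal A\dt$ is a continuous martingale
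with $\sup_{[0,T]}|Z|\le\Xi$. For $\psi$ in \eqref{testf}, integration by parts
gives
\[
-\int_0^T\partial_t\psi\,Y\dt
=\psi(0)Y(0)+\int_0^T\psi\,\dd Z+\int_0^T\psi\,\mathcal A\dt.
\]
Adding this identity to \eqref{EI} and using \eqref{split} and \eqref{alg}, we
obtain \eqref{REI} with $M_{RE}=M_E+Z$. This proves Theorem \ref{main}. \qed

\end{document}
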